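\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Y}{\mathcal Y}
\newcommand{\J}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Sharp conditions for the existence of Yamabe metrics\\ on conical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
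\begin{abstract}
\noindent We study the Yamabe problem on $n$-manifolds with conical points and Einstein links. Consider a conical point of least local Yamabe constant, with non-round link, where the conformal class departs from that of the cone at order $k\le (n-2)/2$. We show that a minimizer exists if the Einstein operator of the link is larger than $-k^2$ on $tt$-tensors. This extends a theorem of Freguglia and Malchiodi, who treated $k=1$ and strictly stable links. For $k>(n-2)/2$ we obtain existence under a positive mass condition, and no condition is needed in odd dimension when the links have constant curvature. The spectral bound is optimal for every link, and the bound on $k$ is optimal in every even dimension. We also give an example with $k=1$ that has no Yamabe metric at all.

\vspace{2ex}
\noindent{\it Key Words:} Singular Yamabe problem, Conical metrics, Einstein operator.
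\end{abstract}}

\section{Introduction}

A \emph{Yamabe metric} on a manifold $(M,g)$ of dimension $n\ge3$ is a conformal metric $u^{4/(n-2)}g$ of constant scalar curvature. Throughout the paper we set
\[
m=n-1,\qquad \nu=\frac{n-2}{2},\qquad p=\frac{2n}{n-2},\qquad a=\frac{2m}{\nu}.
\]
Yamabe metrics correspond to positive critical points of the quotient
\[
Q_g(u)=\frac{E_g(u)}{V_g(u)^{2/p}},\qquad E_g(u)=\int\big(a|\nabla u|^2+R_gu^2\big)\,dv_g,\qquad V_g(u)=\int|u|^p\,dv_g,
\]
whose infimum is the Yamabe constant $\Y(M,[g])$. On closed manifolds the infimum is always attained. The proof splits into a local case, due to Aubin \cite{Au}, and a global one, settled by Schoen \cite{Sc} with the positive mass theorem.

We consider compact connected spaces $(M,\bar g)$ that are smooth except at finitely many conical points, each satisfying the following condition.
\begin{itemize}
\item[$(H_P)$] A punctured neighborhood of $P$ is $(0,\delta)\times Y$, with $Y$ closed and connected, and there $\bar g=ds^2+s^2h(s)$. The metrics $h(s)$ are smooth up to $s=0$, and $h_0=h(0)$ satisfies $\mathrm{Ric}(h_0)=(n-2)h_0$.
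\end{itemize}
The manifold $(Y,h_0)$ is the \emph{link} of $P$, and we call it \emph{round} if it is the unit sphere. Conformal factors are taken in $W^{1,2}(M)$. By a result of Petean \cite{Pe}, the local Yamabe constant at $P$ is
\[
\Y_P=\big(\mathrm{Vol}(Y)/\mathrm{Vol}(\Sp^{m})\big)^{2/n}\,\Y(\Sp^n).
\]
One always has $\Y(M,[\bar g])\le\min_P\Y_P$, and a positive minimizer exists when the inequality is strict \cite{AB,ACM}. We call $P$ \emph{minimal} if it realizes this minimum.

In contrast with the smooth case, existence can fail. Viaclovsky \cite{Vi} showed that compactified hyperk\"ahler ALE spaces carry no Yamabe metric; see also \cite{AM} for edge singularities. Freguglia and Malchiodi \cite{FM} gave a general sufficient condition. They proved existence for $n\ge4$ when a minimal point has a non-round, strictly stable link and satisfies
\begin{equation}\tag{$\xi_P$}
h'(0)\neq\nabla^2f+fh_0\qquad\text{for all smooth }f\colon Y\to\R .
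\end{equation}
They also asked whether minimizers may fail to exist for unstable links. Other existence results concern four-manifolds with at least two conical points, all with link $\mathbb{RP}^3$ \cite{FMM}, and smooth orbifolds \cite{Ak,JV,Wa}.

Our aim is to find the optimal form of the hypotheses of \cite{FM}. Two invariants are involved. The first is the lowest eigenvalue $\mu(Y)$ of the Einstein operator $-\Delta_E=\nabla^*\nabla-2\mathring R$ on transverse-traceless ($tt$) tensors of $Y$. Strict stability means $\mu(Y)>0$.

The second is the \emph{order} $k(P)\in\{1,2,\dots,\infty\}$. It is the highest order in $s$ to which $\bar g$ can be made to agree with the cone by changing coordinates and conformal factor; see Subsection \ref{ss:gauge}. If $Y$ is not round and $h(s)=h_0+s^k\xi+O(s^{k+1})$, then $k(P)=k$ exactly when $\xi$ is not of the form $\nabla^2f+k^2fh_0$. Thus $(\xi_P)$ says that $k(P)=1$. When $k(P)>\nu$ and $\Y(M,[\bar g])>0$, the scalar-flat conformal blow-up at $P$ has a \emph{mass} $\mathfrak m(P)$, defined in Subsection \ref{ss:mass}.

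\begin{theorem}\label{t:main}
Let $(M^n,\bar g)$, $n\ge3$, be as above, and let $P$ be a conical point with link $Y$ and order $k$. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $k\le\frac{n-2}2$, $Y$ is not round, and $\mu(Y)>-k^2$;
\item[(ii)] $k>\frac{n-2}2$, and either $\Y(M,[\bar g])\le0$ or $\mathfrak m(P)>0$.
\end{itemize}
Then $\Y(M,[\bar g])<\Y_P$. In particular, if $P$ is minimal, the Yamabe constant is attained.
\end{theorem}

\begin{corollary}\label{c:odd}
Suppose that $n$ is odd and all links have constant curvature, or that all links are round. Then the Yamabe constant is attained. In particular it is always attained when $n=3$.
\end{corollary}

Neither of the two inequalities in (i) can be relaxed.

\begin{theorem}\label{t:sharp}
In each of the following cases there is a space $(M^n,\bar g)$ as above, all of whose conical points have link $Y$ and order $k$, on which the Yamabe constant is not attained:
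\begin{itemize}
\item[(i)] $Y$ is any link and $k\ge1$ is any integer such that $\mu(Y)\le-k^2$;
\item[(ii)] $n\ge4$ is even, $Y=\Sp^{n-1}/\mathbb Z_\ell$ with the Hopf action and $\ell\ge\ell_0(n)$, and $k>\frac{n-2}2$ is an integer or $\infty$.
\end{itemize}
\end{theorem}

So, for a non-round link $Y$ and $k\le\frac{n-2}{2}$, the inequality $\mu(Y)>-k^2$ is \emph{necessary and sufficient} for a minimizer to exist on every space having a minimal point with these data. This answers the question in \cite{FM}. Theorem \ref{t:sharp} only excludes minimizers. The next result shows that, without a spectral assumption, all solutions may be lost.

\begin{theorem}\label{t:CY}
There is a compact six-dimensional space with a single conical point and no Yamabe metric, such that the link is not round, $(\xi_P)$ holds, and $(H_P)$ holds with $h(s)$ of class $C^3$ in $s$, as required in \cite{FM}.
\end{theorem}

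\begin{remark}\label{r:intro}
(a) For $k=1$, Theorem \ref{t:main} replaces the assumption $\mu(Y)>0$ of \cite{FM} by $\mu(Y)>-1$. The proof only needs $\xi$ to be smooth and the remainder $O(s^2)$ to be controlled with two derivatives, so finite regularity in $s$ as in \cite{FM} is allowed. Products of Einstein manifolds have $\mu(Y)\le-2(n-2)$ and give examples for Theorem \ref{t:sharp}(i).

(b) Round links are excluded in (i) without loss. By Bishop's theorem a point with round link is minimal only if all links are round, and then Corollary \ref{c:odd} applies.

(c) At smooth points, a second-variation argument valid up to order $(n-2)/2$ is due to Brendle \cite{Br}. The double cover used for Corollary \ref{c:odd} appears, for smooth orbifolds, in \cite{JV}. The novelty here concerns non-flat cones and metrics that do not lift smoothly.

(d) We give no criterion when $k>\nu$ and $\mathfrak m(P)\le0$. By Theorem \ref{t:sharp}(ii) such a criterion cannot in general be local, since minimizers may fail to exist even if $\bar g$ is exactly conical near $P$.
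\end{remark}

As in \cite{FM}, we add a correction $\Psi$ to the standard bubble. There the correction is partly implicit, and its effect is estimated by a monotonicity argument. We work instead on the cylinder over $Y$, and move the scalar part of the perturbation into the coefficient of $dt^2$. The second variation then factorizes, and the contribution of $\Psi$ has a closed form, valid at all orders (Proposition \ref{p:factor}). Only the $tt$ part can have the wrong sign, and it produces the threshold $-k^2$. A related separation of variables is used by Kr\"oncke \cite{Kr} to compute spectra of sine-cones.

Theorem \ref{t:sharp} rests on an improved Sobolev inequality on the cylinder. Theorem \ref{t:CY} follows Viaclovsky's idea of compactifying a Ricci-flat space, here a Calabi--Yau threefold that approaches its cone unusually slowly.

Section \ref{s:prel} contains preliminaries, and Section \ref{s:formal} the second variation. Theorem \ref{t:main} and Corollary \ref{c:odd} are proved in Section \ref{s:exp}, and the examples are built in Section \ref{s:non}.

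\section{Preliminary facts}\label{s:prel}

\subsection{The cylinder over the link}

Put $s=e^{-t}$, $\cC=\R\times Y$ and $g_c=dt^2+h_0$, so that $R_{g_c}=a\nu^2$. Near $P$ the metric $\bar g$ is conformal to $g=dt^2+h(e^{-t})$. Doing this at every conical point gives a complete metric $g$ with cylindrical ends on the regular part $M_{\rm reg}$. By Hardy's inequality, $W^{1,2}(M)$ corresponds to $H^1(M_{\rm reg},g)$.

We write $A=-\Delta_{h_0}$. If $Y$ is not round, the first positive eigenvalue of $A$ satisfies $\lambda_1>m$, by the Lichnerowicz--Obata theorem.

For $\sigma\in\R$ let
\[
S=\sech(t-\sigma),\qquad T=\tanh(t-\sigma),\qquad U=U_\sigma=S^\nu .
\]
Then $aU''=a\nu^2U-nmU^{p-1}$, and $U^{4/(n-2)}g_c$ is the sine-cone over $Y$, which is Einstein with scalar curvature $nm$. If $V_0$ is its volume, then $\Y_P=nmV_0^{2/n}$. Define
\[
\J(g,u)=E_g(u)-m(n-2)V_g(u),\qquad \J_0=\J(g_c,U)=2mV_0 .
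\]
This is the total scalar curvature of $u^{4/(n-2)}g$ minus $m(n-2)$ times its volume. By the Einstein equation, $(g_c,U)$ \emph{is a critical point of $\J$ in both variables}.

If $\Y(M,[\bar g])\ge\Y_P$, then $\J\ge nmV_0^{2/n}V^{2/p}-m(n-2)V$, where $V=V_g(u)$. The right-hand side has value $\J_0$ and zero derivative at $V=V_0$. Hence in that case
\begin{equation}\label{eq:low}
\J(g,u)\ge\J_0-C\big(V_g(u)-V_0\big)^2\qquad\text{whenever $V_g(u)$ is close to $V_0$}.
\end{equation}

\subsection{Variations of the scalar curvature}

Every symmetric two-tensor on $Y$ can be written as
\begin{equation}\label{eq:york}
\kappa h_0+\nabla^2f+\zeta+\eta,\qquad \zeta=\cL_Zh_0,\quad \dv Z=0,\quad \eta\text{ a $tt$-tensor},
\end{equation}
and $\eta$ is $L^2$-orthogonal to the other terms. Let $\xi=\zeta+\eta$, viewed also as an endomorphism. Since $\tr\xi=0$, the metrics $h_0e^{\epsilon\xi}$ all have the same volume form. The variation formulas at an Einstein metric \cite[1.174, 4.60]{Be} and diffeomorphism invariance give
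\begin{equation}\label{eq:Rh}
R_{h_0e^{\epsilon\xi}}=a\nu^2+\epsilon^2r_2+O(\epsilon^3),\qquad \int_Yr_2=\frac14\int_Y\langle\Delta_E\eta,\eta\rangle .
\end{equation}
If the volume form of $h(t)$ does not depend on $t$, then $g=N^2dt^2+h(t)$ has scalar curvature
\begin{equation}\label{eq:Rg}
R_g=R_h-\frac{|\partial_th|_h^2}{4N^2}-\frac{2\Delta_hN}{N}.
\end{equation}

\subsection{Changes of gauge}\label{ss:gauge}

Let $\cO_j$ be the space of tensor fields, defined for large $t$, whose components in the frame $\partial_t,\partial_{y^i}$ are $s^j$ times functions of $(s,y)$ that are smooth up to $s=0$. Thus $g-g_c\in\cO_1$. A \emph{change of gauge} replaces $g$ by $(1+\varphi)(\exp X)^*g$, where $\varphi,X\in\cO_1$ and $\exp$ is the exponential map of $g_c$. Compositions of such changes are again of this form. We define $k(P)$ as the supremum of the integers $k$ such that $g-g_c\in\cO_k$ after some change of gauge.

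\begin{lemma}\label{l:gauge}
Let $Y$ be non-round and $g-g_c\in\cO_k$.
\begin{itemize}
\item[(i)] After a change of gauge, $g-g_c-s^k(2\Phi_0\,dt^2+\zeta_0+\eta_0)\in\cO_{k+1}$, where $\Phi_0$ is a function on $Y$ with zero mean and $\zeta_0,\eta_0$ are as in \eqref{eq:york}.
\item[(ii)] If $g-g_c-s^k\xi\in\cO_{k+1}$ for a tensor $\xi$ on $Y$, then $k(P)>k$ if and only if $\xi=\nabla^2f+k^2fh_0$ for some $f$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $X=s^j(f\partial_t+Z)$ and $\varphi=s^j\varphi_0$ modulo $\cO_{j+1}$, with $f,Z,\varphi_0$ defined on $Y$. Modulo $\cO_{j+1}$, the metric changes by $\cL_Xg_c+\varphi g_c$, that is, by
\begin{equation}\label{eq:gauge}
s^j\big[(\varphi_0-2jf)\,dt^2+2\,dt\odot(df-jZ^\flat)+\cL_Zh_0+\varphi_0h_0\big].
\end{equation}
The components involving $dt$ can be prescribed freely. They vanish exactly when $\varphi_0=2jf$ and $Z=\nabla f/j$, and then \eqref{eq:gauge} equals $\frac2js^j(\nabla^2f+j^2fh_0)$.

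For (i), take $j=k$ and first remove the components involving $dt$. By \eqref{eq:york}, the remaining coefficient is $\kappa h_0+(\nabla^2f+k^2fh_0)+\zeta_0+\eta_0$ for suitable $\kappa$ and $f$. Adding a constant to $f$, we may assume that $\kappa$ has zero mean. Remove the term in brackets, and then use the conformal factor $1-s^k\kappa$. This gives (i) with $\Phi_0=-\kappa/2$.

For (ii), sufficiency is now clear. By Obata's theorem, $\nabla^2f+j^2fh_0=0$ forces $f=0$. So \eqref{eq:gauge} vanishes only if $f$, $Z$ and $\varphi_0$ do. A change of gauge that preserves the condition $g-g_c\in\cO_k$ therefore has $\varphi,X\in\cO_k$, and necessity follows from \eqref{eq:gauge} with $j=k$.
\end{proof}

\section{The second variation of the Yamabe energy}\label{s:formal}

In this section $n\ge4$, and norms and scalar products are those of $L^2(\cC,g_c)$. Consider a perturbation
\[
H_0=2\Phi\,dt^2+\xi,\qquad \xi(t)=\zeta(t)+\eta(t),
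\]
bounded with all derivatives, where $\zeta(t)$ and $\eta(t)$ are as in \eqref{eq:york}. Let $\Psi$ be a function that decays exponentially with its derivatives. We denote by $\mathcal Q(H_0,\Psi)$ the quadratic term in the Taylor expansion of $\J$ at $(g_c,U)$.

\subsection{The quadratic form}

Set
\[
b=\frac\nu mU\Phi,\qquad D=\partial_t+(\nu+1)T,\qquad B=\partial_t-\nu T .
\]
Since $T'=S^2=1-T^2$ and $m=2\nu+1$, we have $D-B=mT$ and
\begin{equation}\label{eq:ladder}
\begin{aligned}
D^*D&=-\partial_t^2+(\nu+1)^2-(\nu+1)(\nu+2)S^2,\\
B^*B&=-\partial_t^2+\nu^2-\nu(\nu-1)S^2,\qquad\quad DD^*=BB^*+m .
\end{aligned}
\end{equation}

\begin{lemma}\label{l:second}
We have
\[
\mathcal Q(H_0,\Psi)=-\frac14\int_{\cC}U^2\big(|\partial_t\xi|^2-\langle\Delta_E\eta,\eta\rangle\big)+a\,\mathcal S,
\]
where $\mathcal S=\|D\Psi+mTb\|^2+\langle(A-m)\Psi,\Psi+2b\rangle$.
\end{lemma}

\begin{proof}
Since $(g_c,U)$ is critical, we may compute along any curve with the given tangent vector. Take $N=1+\epsilon\Phi$, $h=h_0e^{\epsilon\xi}$ and $u=U+\epsilon\Psi$. By \eqref{eq:Rg}, and integrating by parts on $Y$, the value of $\J(N^2dt^2+h,u)$ is
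\[
\int_{\cC}\Big[\frac aNu_t^2+aN|d_Yu|_h^2+\Big(NR_h-\frac{|\partial_th|_h^2}{4N}\Big)u^2+4u\langle d_YN,d_Yu\rangle_h-m(n-2)N|u|^p\Big]dv_{g_c}.
\]
By \eqref{eq:Rh} and the equation for $U$, the coefficient of $\epsilon^2$ has the stated form, with
\[
\mathcal S=\int_{\cC}\Big[U'^2\Phi^2+\Psi_t^2+\Psi A\Psi+\big(\nu^2-(\nu+1)(\nu+2)S^2\big)\Psi^2+2\Phi(U''\Psi-U'\Psi_t)+2bA\Psi\Big].
\]
Now $U'\Phi=-mTb$ and $U''\Phi=m\big((\nu+1)T^2-1\big)b$. Hence
\[
2\Phi(U''\Psi-U'\Psi_t)=2mb\,(TD\Psi-\Psi).
\]
By \eqref{eq:ladder}, the terms quadratic in $\Psi$ add up to $\|D\Psi\|^2+\langle(A-m)\Psi,\Psi\rangle$. The claim follows.
\end{proof}

\subsection{Choice of the correction}

Consider the operator
\[
\cM=B^*B+A=-\Delta_{g_c}+\nu^2-\nu(\nu-1)S^2 .
\]
Its potential lies between $\nu$ and $\nu^2$. So $\cM$ is invertible and obeys the maximum principle. It also commutes with $A$. For $0<\gamma<\nu$,
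\begin{equation}\label{eq:barrier}
\cM S^\gamma=\big[(\nu^2-\gamma^2)T^2+(\nu+\gamma)S^2\big]S^\gamma\ge cS^\gamma .
\end{equation}
Hence $F=\cM^{-1}b$ decays exponentially with all derivatives. We choose
\begin{equation}\label{eq:Psi}
\Psi=D^*BF-b .
\end{equation}

\begin{proposition}\label{p:factor}
With this choice, $\mathcal S=-\langle A(A-m)\cM^{-1}b,b\rangle$. In particular, if $Y$ is not round and $\Phi\not\equiv0$ has zero mean on every slice $\{t\}\times Y$, then
\[
\mathcal S\le-\lambda_1(\lambda_1-m)\frac{\|b\|^4}{\langle\cM b,b\rangle}<0 .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:ladder},
\[
D\Psi+mTb=DD^*BF-Bb=(BB^*+m)BF-B(B^*B+A)F=(m-A)BF .
\]
Moreover,
\[
\langle(A-m)\Psi,\Psi+2b\rangle=\langle(A-m)BF,DD^*BF\rangle-\langle(A-m)b,b\rangle .
\]
Since $(A-m+DD^*)BF=(A+BB^*)BF=Bb$, we obtain
\[
\mathcal S=\langle(A-m)BF,Bb\rangle-\langle(A-m)b,b\rangle=\langle(A-m)(B^*BF-b),b\rangle=-\langle A(A-m)F,b\rangle .
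\]
For the inequality, expand $b$ in eigenfunctions of $A$ and use $\|b\|^4\le\langle\cM^{-1}b,b\rangle\langle\cM b,b\rangle$.
\end{proof}

\section{Upper bounds for the Yamabe constant}\label{s:exp}

\subsection{Points of order at most $(n-2)/2$}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
Choose the gauge of Lemma \ref{l:gauge}(i) with $k=k(P)$. By the definition of the order, $(\Phi_0,\zeta_0,\eta_0)\ne0$. Fix $t_0$ large and a cut-off $\chi(t)$ equal to $0$ for $t\le t_0$ and to $1$ for $t\ge t_0+1$. We work on $\cC$ with the metric $g_c+H$, where
\[
H=\chi\,(g-g_c)=H_0+H_1,\qquad H_0=\chi e^{-kt}(2\Phi_0\,dt^2+\zeta_0+\eta_0).
\]
Writing $|\cdot|_j$ for the pointwise norm of the $j$-jet, we have $|H|_2\le Ce^{-kt}$ and $|H_1|_2\le Ce^{-(k+1)t}$. Let $\Psi$ be given by \eqref{eq:Psi}. We let $\sigma\to\infty$; all constants are independent of $\sigma$.

\emph{Step 1: the main term.} Put $I_\sigma=\int_\R U^2\chi^2e^{-2kt}dt$. Then $I_\sigma\ge ce^{-2k\sigma}$ if $k<\nu$, and $I_\sigma\ge c\sigma e^{-2\nu\sigma}$ if $k=\nu$. In both cases
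\begin{equation}\label{eq:I}
e^{-2k\sigma}=O(I_\sigma),\qquad e^{-2\nu\sigma}=o(I_\sigma).
\end{equation}
Terms containing $\chi'$ contribute $O(e^{-2\nu\sigma})$. Also, $\|b\|^2$ is a fixed multiple of $I_\sigma\int_Y\Phi_0^2$, and $\langle\cM b,b\rangle\le CI_\sigma$. Lemma \ref{l:second} and Proposition \ref{p:factor} therefore give
\[
\mathcal Q(H_0,\Psi)\le-\frac{I_\sigma}4\int_Y\Big(k^2|\zeta_0|^2+\big(k^2+\mu(Y)\big)|\eta_0|^2+c\,\Phi_0^2\Big)+o(I_\sigma)\le-c'I_\sigma ,
\]
with $c,c'>0$.

\emph{Step 2: size of the correction.} Let $q=\min(p,3)$. Fix $\tau<k$ so close to $k$ that $2\tau+1>2k$ and $q\tau>2k$, and set
\[
\rho=e^{-\tau\sigma}S^{\nu-\tau}.
\]
Since $e^{-\tau t}U\le2^\tau\rho$, we have
\[
|b|_j\le C_j\rho,\qquad U|H|_2\le C\rho,\qquad U|H_1|_2\le Ce^{-t}\rho .
\]
By \eqref{eq:barrier} with $\gamma=\nu-\tau$, we get $|F|\le C\rho$. Local elliptic estimates then give $|\Psi|_1\le C\rho$.

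\emph{Step 3: the remainder.} Expand the integrand of $\J(g_c+H,U+\Psi)$ to second order in $(H,\Psi)$. The second derivative of $x\mapsto|x|^p$ is locally H\"older continuous with exponent $q-2$, so the remainder is $O(|H|_2\rho^2+\rho^q)$. The linear term integrates to zero by criticality. Dropping $H_1$ from the quadratic term costs $O(U|H_1|_2\rho)$. Hence
\[
\begin{aligned}
\big|\J(g_c+H,U+\Psi)-\J_0-\mathcal Q(H_0,\Psi)\big|&\le C\int_{t_0}^\infty e^{-t}\rho^2\,dt+C\int_\R\rho^q\,dt\\
&\le C\big(e^{-2\nu\sigma}+\sigma e^{-(2\tau+1)\sigma}+e^{-q\tau\sigma}\big),
\end{aligned}
\]
which is $o(I_\sigma)$ by \eqref{eq:I}.

Both $\Psi$ and $\tr H_0$ have zero mean on every slice, so they do not change the volume at first order. Thus
\[
|V_{g_c+H}(U+\Psi)-V_0|\le C\int_{\cC}\big(U^p|H_1|+\rho^2\big)\le C\big(e^{-(k+1)\sigma}+e^{-2\tau\sigma}\big)=o(e^{-k\sigma}).
\]

\emph{Step 4: conclusion.} The function $u=\chi(t-1)(U+\Psi)$ is supported where $g_c+H=g$, so it is a test function on $M$. For $t\le t_0+2$ we have $|U+\Psi|_1\le Ce^{-\nu\sigma}e^{(\nu-\tau)t}$. The cut-off therefore changes $\J$ by $O(e^{-2\nu\sigma})$ and $V$ by $O(e^{-n\sigma})$. We conclude that
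\[
\J(g,u)\le\J_0-c'I_\sigma+o(I_\sigma),\qquad (V_g(u)-V_0)^2=o(I_\sigma).
\]
For large $\sigma$ this violates \eqref{eq:low}. Hence $\Y(M,[\bar g])<\Y_P$.
\end{proof}

\subsection{Points of higher order}\label{ss:mass}

Here $n\ge3$ and the link may be round. Assume that $\Y(M,[\bar g])>0$, and fix any gauge in which $g-g_c\in\cO_k$ with $k>\nu$. Choose $\tau$ with $\nu<\tau<\min(k,2\nu)$.

Since $R_g\to a\nu^2$ on all ends and the Yamabe constant is positive, $E_g$ is coercive on $H^1$. Let $L_g=-a\Delta_g+R_g$, and let $\chi$ be a cut-off as above. Then $L_g(\chi e^{\nu t})=O(e^{(\nu-\tau)t})$ lies in $L^2$. So there is $v\in H^1$ such that $G=\chi e^{\nu t}+v$ solves $L_gG=0$.

For large $t$, the function $e^{(\nu-\tau)t}$ is a strict supersolution, because $0<\tau-\nu<\nu$. Hence $G=e^{\nu t}(1+O(e^{-\tau t}))$, with derivatives. Testing the equation with the negative part of $G$ and using the strong maximum principle gives $G>0$.

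The metric $\hat g=G^{4/(n-2)}g$ is scalar-flat. Let $r=e^t$, $g_0=dr^2+r^2h_0$ and $\gamma=\hat g-g_0$. Then $|\nabla^j\gamma|=O(r^{-\tau-j})$, where norms and operators now refer to $g_0$. Since $g_0$ is Ricci-flat,
\[
0=R_{\hat g}=\dv(\dv\gamma-d\tr\gamma)+O(r^{-2\tau-2}).
\]
It follows that there is a number $\mathfrak m(P)$, the \emph{mass}, such that
\begin{equation}\label{eq:mass}
\int_{\{r=r_0\}}(\dv\gamma-d\tr\gamma)(\partial_r)=\mathfrak m(P)+O(r_0^{2\nu-2\tau})\qquad\text{as }r_0\to\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
We may assume $\Y(M,[\bar g])>0$, and we use the test function of \cite{LP}. Let
\[
w=r^{-\nu}U=(2e^{-\sigma})^\nu\big(1+r^2e^{-2\sigma}\big)^{-\nu}\qquad\text{for }r\ge r_0,
\]
and extend $w$ by a constant to the rest of $M_{\rm reg}$. Then $Gw\in H^1$ and $\J(g,Gw)=\J(\hat g,w)$. Fix $r_0$ large and let $\sigma\to\infty$.

The region where $w$ is constant contributes $O(e^{-n\sigma})$. On $\{r\ge r_0\}$ we expand in $\gamma$. The term of order zero is $\J_0+O(e^{-n\sigma})$. The terms of order at least two are bounded by
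\[
C\int_{\log r_0}^\infty e^{-2\tau t}U^2dt\le Ce^{-2\nu\sigma}r_0^{2\nu-2\tau},
\]
with $C$ independent of $r_0$.

In the linear term, derivatives of $\gamma$ occur only through $w^2\dv(\dv\gamma-d\tr\gamma)$. We integrate by parts twice. The interior terms cancel, because $(g_0,r^{-\nu}U)$ is critical for $\J$. What remains is
\[
-\int_{\{r=r_0\}}\Big[w^2(\dv\gamma-d\tr\gamma)(\partial_r)+O\big(|\gamma|\,|\nabla w^2|\big)\Big],
\]
and $|\nabla w^2|=O(e^{-n\sigma})$ on $\{r=r_0\}$. By \eqref{eq:mass},
\[
\J(\hat g,w)=\J_0-4^\nu e^{-2\nu\sigma}\big(\mathfrak m(P)+O(r_0^{2\nu-2\tau})+o(1)\big).
\]
Finally $V_{\hat g}(w)-V_0=O(e^{-\tau\sigma})=o(e^{-\nu\sigma})$. If $\mathfrak m(P)>0$, then \eqref{eq:low} fails when first $r_0$ and then $\sigma$ are taken large.
\end{proof}

\subsection{Links of constant curvature}

We use the following theorem of Jiang, Sheng and Zhang \cite{JSZ}, which builds on the smooth positive mass theorem (see \cite{SY,BW} for all dimensions). Let a complete asymptotically flat metric be of class $C^0\cap W^{1,q}_{\rm loc}$ with $q\ge n$, and let it be smooth with nonnegative scalar curvature outside a finite set. Then its mass is nonnegative, and vanishes only for Euclidean space.

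\begin{proof}[Proof of Corollary \ref{c:odd}]
We may assume $\Y(M,[\bar g])=\min_P\Y_P$. For odd $n$, a link of constant curvature is $\Sp^{n-1}$ or $\mathbb{RP}^{n-1}$.

Suppose first that $n$ is odd and some $P$ has link $\mathbb{RP}^{n-1}$. This point is minimal and its link is stable. Theorem \ref{t:main} then gives $k(P)>\nu$ and $\mathfrak m(P)\le0$.

The link is non-orientable, so the orientation double cover of $M_{\rm reg}$ is connected. The lift of $\hat g$ has one asymptotically flat end, of nonpositive mass. Every other end has a round link, and we fill it with a point. Near such a point $\bar g$ is Lipschitz in Cartesian coordinates, and $R_{\bar g}=O(1/s)$. The conformal factor relating $\hat g$ to $\bar g$ is a positive $W^{1,2}$ solution of $L_{\bar g}u=0$. It is therefore in $W^{2,q}$ for all $q<n$, and bounded below by Harnack's inequality. So the lifted metric is in $W^{1,q}_{\rm loc}$ for all $q<\infty$, and by \cite{JSZ} it is Euclidean.

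The deck transformation is then an isometric involution of $\R^n$ with finitely many fixed points, hence a point reflection. Thus $(M_{\rm reg},\hat g)$ is $\R^n/\{\pm1\}$ minus a finite set, and the standard bubble attains $\Y_P$.

Now suppose that all links are round, so that $\Y(M,[\bar g])=\Y(\Sp^n)$. By Aubin's local argument \cite{Au}, either $n\le5$ or $M_{\rm reg}$ is locally conformally flat. In both cases a regular point can be regarded as a conical point with round link and order larger than $\nu$. The previous argument then applies without passing to a cover.
\end{proof}

\section{Non-existence results}\label{s:non}

\subsection{An improved Sobolev inequality}

For $\theta\in(0,1)$ and $u\in H^1(\cC)$ put
\[
\cD(u)=a\int_{\cC}\big(u_t^2+(1-\theta)|d_Yu|^2+\nu^2u^2\big)-\Y_P\|u\|_{L^p(\cC)}^2 .
\]
A non-round link has diameter less than $\pi$, by the theorems of Myers and Cheng.

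\begin{lemma}\label{l:sob}
Let $\mathrm{diam}\,Y\le d_0<\pi$. There is $\theta=\theta(n,d_0)$ such that $\cD\ge0$. Moreover, for $k>\nu$ and $d\in\R$ there is a constant $C$ such that
\begin{equation}\label{eq:weight}
\int_{\{t>d\}}e^{-2kt}u^2\le C\Big(\cD(u)+\int_{\{t=d\}}u^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
By B\'erard, Besson and Gallot \cite{BBG}, the isoperimetric profile of $Y$ is at least $\beta$ times that of $\Sp^m$, where both measures are normalized and $\beta=\beta(n,d_0)>1$. Let $v(t,\cdot)$ be the symmetric decreasing rearrangement of $|u(t,\cdot)|$ on $\Sp^m$.

For the normalized measures, rearrangement preserves the $L^2$ and $L^p$ norms of each slice. It does not increase the $L^2$ norm of the $t$-derivative, being an $L^2$ contraction. By the P\'olya--Szeg\H{o} argument, it lowers the tangential Dirichlet energy by a factor of at least $\beta^2$. Choose $\theta$ with $(1-\theta)\beta^2=1+\theta$. Then
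\[
\frac{\mathrm{Vol}(\Sp^m)}{\mathrm{Vol}(Y)}\,\cD(u)\ge\Big[E(v)-\Y(\Sp^n)\|v\|_{L^p}^2\Big]+a\theta\int|d_{\Sp^m}v|^2 ,
\]
where the right-hand side is computed on $\R\times\Sp^m$. The bracket is the Sobolev deficit of $|x|^{-\nu}v$ on $\R^n$, with $|x|=e^t$. Hence $\cD\ge0$.

By Bianchi and Egnell \cite{BE}, the deficit controls the squared distance to the set of extremals. So there is an extremal $w$, possibly zero, with $\|v-w\|_{H^1}^2\le C\cD(u)$. Denote averages over $\Sp^m$ by a bar. Up to sign, $|x|^{-\nu}w$ is nonnegative and superharmonic on $\R^n$. Therefore $|\bar w(t)|\le e^{\nu(t-d)}|\bar w(d)|$ for $t\ge d$. Since $k>\nu$,
\[
\int_d^\infty e^{-2kt}\bar w^2\,dt\le C\bar w(d)^2\le C\big(\bar v(d)^2+\cD(u)\big).
\]
The $L^2$ norms of $\bar v-\bar w$ and, by Poincar\'e's inequality, of $v-\bar v$ are bounded by $C\cD(u)^{1/2}$. This proves \eqref{eq:weight}.
\end{proof}

\subsection{Optimality of the spectral condition}

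\begin{proof}[Proof of Theorem \ref{t:sharp}(i)]
Since $\mu=\mu(Y)<0$, the link is not round. Let $\eta$ be a $tt$-tensor with $-\Delta_E\eta=\mu\eta$, normalized so that $|\eta|^2$ has average $1$. On $\cC$ consider
\[
g=dt^2+h_0e^{\delta\phi(t)\eta},\qquad \phi=\sech^2(kt/2),\qquad\text{so that}\quad \phi'^2=k^2\phi^2(1-\phi).
\]
We have $\phi=4s^k/(1+s^k)^2$ with $s=e^{-|t|}$. So $g$ is conformal to a metric on the suspension of $Y$ with two conical points. Both have order $k$, by Lemma \ref{l:gauge}(ii).

The volume form of $g$ is that of $g_c$. By \eqref{eq:Rh} and \eqref{eq:Rg}, the function $W=R_g-a\nu^2$ is $O(\delta^2\phi^2)$. Its average over a slice is
\[
\overline W=-\frac{\delta^2}4\big(\phi'^2+\mu\phi^2\big)+O(\delta^3\phi^3)\ge\Big(\frac{k^2\delta^2}4-C\delta^3\Big)\phi^3 .
\]
On each slice, Poincar\'e's inequality gives
\[
\Big|\int_Y(W-\overline W)u^2\Big|\le C\delta^2\phi^2\|u\|_{L^2(Y)}\|d_Yu\|_{L^2(Y)}\le\frac{a\theta}2\int_Y|d_Yu|^2+C\delta^4\phi^4\int_Yu^2 .
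\]
For small $\delta>0$ we also have $|d_Yu|_g^2\ge(1-\frac\theta2)|d_Yu|^2$. Hence
\[
E_g(u)-\Y_PV_g(u)^{2/p}\ge\cD(u)+c\,\delta^2\int_{\cC}\phi^3u^2>0\qquad\text{for all }0\ne u\in H^1 .
\]
Since the Yamabe constant is at most $\Y_P$, it equals $\Y_P$ and is not attained.
\end{proof}

\subsection{Optimality of the bound on the order}

The spaces below are those underlying LeBrun's metrics of negative mass \cite{LeB} and their higher-dimensional analogues, but we use different metrics.

\begin{proof}[Proof of Theorem \ref{t:sharp}(ii)]
Write $h_0=\vartheta^2+g_{FS}$, where $\vartheta$ is dual to the unit Hopf field. The Hopf fibers of $Y$ have length $2\pi/\ell$. Since $\mathrm{diam}\,Y\le\pi/2$ for $\ell\ge2$, the constant $\theta$ in Lemma \ref{l:sob} depends only on $n$.

Fix a smooth concave function $f_1$ on $[0,\infty)$ with $f_1(x)=\sin x$ near $0$ and $f_1=1$ for $x\ge2$. Put $f(t)=f_1(\ell t)$ and $d=L/\ell$, with $L>2$ to be chosen. Define
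\[
g=\begin{cases}dt^2+f^2\vartheta^2+g_{FS},&0<t\le d,\\[0.5ex]
dt^2+h_0\exp\big(\delta\chi(t)e^{-kt}\eta\big),&t\ge d.\end{cases}
\]
Here $\eta=m\vartheta^2-h_0$ is a $tt$-tensor, and $\chi$ vanishes near $d$ and equals $1$ for large $t$. The metric closes up smoothly at $t=0$, so that $K=\{t\le d\}$ is a disc bundle over $\mathbb{CP}^{n/2-1}$. Compactifying the end gives one conical point, of order $k$ if $\delta\neq0$ and of order $\infty$ if $\delta=0$. It suffices to treat finite $k$ and all small $\delta\ge0$. Let $E_K(u)$ be the part of $E_g(u)$ coming from $K$.

\emph{Step 1: a Sobolev inequality on $K$.} Since $f\le1$, on $K$ we have
\[
R_g=m^2-1-(m-1)f^2-2f''/f\ge a\nu^2-2f''/f,\qquad |d_Yu|_g\ge|d_Yu|_{h_0}.
\]
The function $-f_1''$ is nonnegative and not identically zero. Poincar\'e's inequality in the variable $\ell t$ then gives $E_K(u)\ge c_L\int_K(|\nabla u|^2+\ell^2u^2)$. The manifolds $(K,\ell^2g)$ have uniformly bounded geometry, since they converge locally to the product of a fixed disc with $\R^{n-2}$. Hence
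\begin{equation}\label{eq:cap}
E_K(u)\ge c_L\|u\|_{L^p(K)}^2,\qquad c_L>0\text{ independent of }\ell .
\end{equation}

\emph{Step 2: a trace inequality.} Expand $u$ in eigenfunctions of $A$. Let $v(t)$ be the coefficient of one with eigenvalue $\lambda$, and put $\omega=\sqrt{\nu^2+\lambda}$. By scaling, there is $c>0$, depending only on $n$ and $f_1$, such that
\[
\int_0^{2/\ell}\big(afv'^2-2f''v^2\big)dt\ge ac\,\ell\,v(2/\ell)^2 .
\]
So $E_K(u)$ is at least the sum over all modes of
\[
a\Big[c\ell\,v(2/\ell)^2+\int_{2/\ell}^d(v'^2+\omega^2v^2)\,dt\Big]\ge a\,z\,v(d)^2,\qquad z=\omega\,\frac{c\ell+\omega\tanh(\omega d')}{\omega+c\ell\tanh(\omega d')},
\]
where $d'=(L-2)/\ell$. Considering separately $\omega\le c\ell$ and $\omega\ge c\ell$, and also using $\tanh x\le x$, we find
\begin{equation}\label{eq:z}
z\ge\omega\tanh\big(c(L-2)\big),\qquad z\ge\frac{c\ell}{1+cL}.
\end{equation}

Let $\omega_\theta=\sqrt{\nu^2+(1-\theta)\lambda}$. There is $\epsilon=\epsilon(n)>0$ such that $\omega_\theta\le(1-2\epsilon)\omega$ whenever $\lambda\ge m$. Fix $L$ with $\tanh(c(L-2))\ge1-\epsilon$. For large $\ell$ we then have $\omega_\theta\le(1-\epsilon)z$ for every mode. For $\lambda=0$ this follows from the second bound in \eqref{eq:z}.

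\emph{Step 3: conclusion.} Extend $u|_{\{t\ge d\}}$ to a function $\tilde u$ on $\cC$, by continuing each coefficient as $v(d)e^{\omega_\theta(t-d)}$ for $t\le d$. The region $\{t\le d\}$ contributes $a\sum\omega_\theta v(d)^2\le(1-\epsilon)E_K(u)$ to the quadratic part of $\cD(\tilde u)$.

For $t\ge d$ we have $dv_g=dv_{g_c}$, and $R_g=a\nu^2+O(\delta^2e^{-2kt})$ by \eqref{eq:Rh} and \eqref{eq:Rg}. For small $\delta$ it follows that
\[
E_g(u)\ge\epsilon E_K(u)+\cD(\tilde u)+\Y_P\|u\|_{L^p(\{t>d\})}^2-C\delta^2\int_{\{t>d\}}e^{-2kt}u^2 .
\]
Since $\Y_P=\ell^{-2/n}\Y(\Sp^n)$, inequality \eqref{eq:cap} gives $\frac\epsilon2E_K(u)\ge\Y_P\|u\|_{L^p(K)}^2$ for $\ell\ge\ell_0(n)$. Fix such an $\ell$.

By \eqref{eq:z}, $E_K(u)$ controls $\int_{\{t=d\}}u^2$. So \eqref{eq:weight} absorbs the negative term when $\delta$ is small. As $2/p<1$, we arrive at
\[
E_g(u)-\Y_PV_g(u)^{2/p}\ge c'\Big(E_K(u)+\int_{\{t>d\}}e^{-2kt}u^2\Big)>0\qquad\text{for }u\neq0 .
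\]
Hence the Yamabe constant equals $\Y_P$ and is not attained.
\end{proof}

\subsection{An example without solutions}

We need three known results.
\begin{itemize}
\item[(A)] \cite{LST} The link of $z_1^{a_1}+\dots+z_4^{a_4}=0$, with $a_i\ge2$, has a Sasaki--Einstein metric whose Reeb field generates the weighted circle action, provided $1<\sum1/a_i<1+3/\max a_i$.
\item[(B)] \cite[Theorem 2.1]{CH} On an asymptotically conical K\"ahler threefold, let $f=O(r^\beta)$ with derivatives, where $-6<\beta<-2$. Then $(\omega+i\partial\bar\partial v)^3=e^f\omega^3$ has a solution with $v=O(r^{\beta+2})$ with derivatives.
\item[(C)] \cite[Theorem 1.2]{CM} Suppose that a complete noncompact manifold with $\mathrm{Ric}\ge0$ carries a positive solution of $-\Delta w=w^{p-1}$ with $w\in L^p$ and $\nabla w\in L^2$. Then it is Euclidean space.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:CY}]
Give $z_1,\dots,z_4$ the weights $(w_i)=(4,4,4,3)$, and let
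\[
\Pi=z_1^3+z_2^3+z_3^3+z_4^4,\qquad \mathcal K=\{\Pi=0\},\qquad \mathcal X=\{\Pi+z_1z_2z_4=c\},
\]
with $c$ chosen so that $\mathcal X$ is smooth. By (A), $\mathcal K$ has a Ricci-flat K\"ahler cone metric $g_0=dr^2+r^2h_0$. Its residue form $\Omega_0$ has weight $15-12=3$, so $z_i$ is homogeneous of degree $w_i$ in $r$.

Since $\mathcal K$ is normal, homogeneous holomorphic functions on its regular part are weighted homogeneous polynomials. There are none of degree one. Hence the link $Y$ is not round, and $\lambda_1>5$. We put $s=1/r=e^{-t}$.

\emph{Step 1: a Ricci-flat metric and its expansion.} For $y\in Y\subset\mathcal K$ and small $s$, the equation
\[
\Pi(z)+sz_1z_2z_4=cs^{12},\qquad z=y+\alpha\,\overline{\nabla\Pi(y)},
\]
has a unique small solution $\alpha\in\mathbb C$. It is smooth in $(s,y)$ and vanishes at $s=0$. The map $(r,y)\mapsto(r^{w_i}z_i)$ is a chart for the end of $\mathcal X$. In this chart the complex structure, the residue form and the coordinates of $\mathcal X$ satisfy
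\[
J-J_0\in\cO_1,\qquad r^{-3}(\Omega-\Omega_0)\in\cO_1,\qquad r^{-w_i}z_i\in\cO_0 .
\]

For large $r$ consider
\[
\omega=\tfrac i2\partial\bar\partial\phi,\qquad \phi=r^2+c_0\log r+\sum_{j=1}^4r^{2-j}\phi_j(y).
\]
The function $f=\log(\mathrm{const}\cdot\Omega\wedge\bar\Omega/\omega^3)$ lies in $\cO_1$. Modulo $\cO_{j+1}$, the term $r^{2-j}\phi_j$ changes $f$ by
\[
-\tfrac14\Delta_{g_0}(r^{2-j}\phi_j)=\tfrac14s^j\big(A-(2-j)(6-j)\big)\phi_j .
\]
The operator in brackets is invertible for $j=1,3,4$. For $j=2$ its cokernel consists of the constants, which are supplied by $\Delta_{g_0}\log r=4s^2$. We can therefore arrange that $f\in\cO_5$.

To extend $\omega$ to a K\"ahler form on $\mathcal X$, replace $\phi$ by a convex nondecreasing function of $\phi$ that is constant on a large compact set and equals $\phi$ near infinity. Then add a small multiple of a cut-off of $|z|^2$. By (B), there is a complete Ricci-flat K\"ahler metric $g_{\mathcal X}$ that differs from the metric of $\omega$ by $O(r^{-5})$ with derivatives. So $g=r^{-2}g_{\mathcal X}=g_c+sH+O(s^2)$ is smooth in $y$ and of class $C^4$ in $s$ up to $s=0$.

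Multiply $g$ by $|dt|_g^2$, so that $t$ becomes a distance function. Then choose coordinates $y$ that are constant along the gradient lines of $t$ and unchanged at $s=0$. This amounts to solving an ordinary differential equation in $s$ with $C^3$ coefficients. The metric becomes $dt^2+h(s)$ with $h$ of class $C^3$, and $sh'(0)-sH$ has the form \eqref{eq:gauge} with $j=1$. We let $M=\mathcal X\cup\{P\}$, with a metric $\bar g$ that is conformal to $g_{\mathcal X}$ and equals $ds^2+s^2h(s)$ near $P$.

\emph{Step 2: condition $(\xi_P)$ holds.} Otherwise $sH$ itself has the form \eqref{eq:gauge}. After composing the first chart with $\exp X$ for a suitable $X\in\cO_1$, we get
\[
g_{\mathcal X}=\big(1+\varphi(y)/r\big)g_0+O(r^{-2})
\]
with derivatives. Scalar-flatness gives $\Delta_{g_0}(\varphi/r)=0$, that is $(A+3)\varphi=0$, so $\varphi=0$. Since $J$ is parallel, $\nabla^{g_0}(J-J_0)=O(r^{-3})$. Integrating along rays gives $J-J_0=O(r^{-2})$.

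Expand the coordinates of $\mathcal X$ as $z_i=z_i^0+z_i^1+O(r^{w_i-2})$. Here $z_i^0$ are the coordinates of $\mathcal K$, and $z_i^1$ is homogeneous of degree $w_i-1$. The bound on $J-J_0$ shows that $z_i^1$ is holomorphic on $\mathcal K$. By degree, $z_4^1=0$ and $z_i^1=c_iz_4^0$ for $i\le3$. The terms of degree $11$ in the equation of $\mathcal X$ then say that
\[
z_4\big(3c_1z_1^2+3c_2z_2^2+3c_3z_3^2+z_1z_2\big)=0\qquad\text{on }\mathcal K .
\]
This is impossible, because the ideal of $\mathcal K$ is generated by $\Pi$, which has degree $12$.

\emph{Step 3: there is no Yamabe metric.} Such a metric could be written as $w^{4/(n-2)}g_{\mathcal X}$, with $w>0$ in the closure of $C_c^\infty(\mathcal X)$ for the Dirichlet norm. Then $w\in L^p$ and $-a\Delta w=\bar Rw^{p-1}$ for a constant $\bar R$. Testing with $w$ gives $\bar R>0$. By (C), $\mathcal X$ would be Euclidean, whereas its asymptotic cone has a non-round link.
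\end{proof}

\end{document}
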